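\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsfonts,amsmath,times}
\usepackage{a4wide}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Gro}{\mathcal{O}}
\newcommand{\claw}{\xrightarrow{\mathcal{L}}}
\newcommand{\exc}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Good}{\mathcal{E}}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator*{\argmax}{arg\,max}

\title[Multiple isolation of nodes in random graphs]{Multiple isolation of nodes in random graphs and the genealogy of the multiplicative coalescent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the number of random edge removals needed to isolate several nodes in graphs with cycles, and we find the scaling limit of the cut-tree, which records these numbers for all sets of nodes at once. For the complete graph, the cut-tree is essentially the dendrogram of Kruskal's algorithm, that is, the genealogy of the components of the Erd\H{o}s--R\'enyi process. We prove that its depth profile, drawn with random left-right choices and viewed near its midpoint, converges to a two-sided Brownian motion with parabolic drift. The same holds for the giant component of every supercritical random graph. As consequences, the position of the node that is hardest to isolate follows Chernoff's distribution, and the standard multiplicative coalescent is an explicit time change of the level sets of a single Brownian path. We also obtain limit laws for isolating $\ell$ nodes in uniform connected graphs of any fixed surplus, where the cut-tree converges to an area-biased Brownian tree.
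\end{abstract}

\maketitle

\section{Introduction}

The random destruction of trees goes back to Meir and Moon~\cite{MM70,MM74}, who asked how many uniformly chosen edges must be deleted from the component of the root until the root stands alone. For Cayley trees with $k$ nodes this number is of order $\sqrt k$ and has a Rayleigh limit law, see Panholzer~\cite{Pan} and Janson~\cite{Jan}. For random recursive trees it is concentrated around $k/\log k$ and has stable fluctuations~\cite{DIMR}. Kuba and Panholzer~\cite{KP} studied the simultaneous isolation of $\ell$ nodes in recursive trees under three selection rules. For randomly selected nodes they found a beta limit law.

\smallskip

All these quantities can be read off from the \emph{cut-tree}, the genealogical tree of the pieces that arise during the destruction. Using work of Haas and Miermont~\cite{HM}, Bertoin~\cite{BerF} showed that the cut-tree of a Cayley tree converges to the Brownian continuum random tree; see also~\cite{ABH}. Bertoin and Miermont~\cite{BM} extended this to Galton--Watson trees, and further extensions are in~\cite{BW,Die}. For recursive trees~\cite{BerR} and other trees of small height~\cite{Bz} the limit is a segment, which explains the beta law of~\cite{KP}. These results all concern trees. Cutting graphs with cycles has been considered in~\cite{Bur,CDHS}, but we know of no scaling limit for the cut-tree of such a graph.

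\subsection{Node isolation in graphs}
Let $G$ be a connected graph with $k$ nodes and $k-1+s$ edges; the number $s$ is its \emph{surplus}. We delete the edges in uniformly random order. For a non-empty set $A$ of nodes, let $X(G,A)$ count the edges that lie, just before their deletion, in a component meeting $A$. If $G$ is a tree, this is the number of cuts in the procedure of~\cite{KP}. We write $Y_\ell(G)=X(G,A)$ when $A$ is a uniformly random set of $\ell$ nodes, and
\[
H_\ell(G)=\max_{|A|=\ell}X(G,A)
\]
for the number of cuts needed by the $\ell$ nodes that are hardest to isolate.

The cut-tree $\Cut(G)$ is a rooted tree whose vertices are connected subgraphs of $G$. Its root is $G$. The children of a subgraph $F$ with at least one edge are the one or two components left when the first edge of $F$ is deleted. Thus the leaves are the nodes of $G$, and $X(G,A)$ is the number of internal vertices with a descendant in $A$. Suppressing the $s$ vertices with only one child gives a binary tree $\Cut^\circ(G)$. The corresponding variables $X^\circ$, $Y^\circ_\ell$, $H^\circ_\ell$ count only the cuts that split a component.

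We draw both trees in the plane by tossing an independent fair coin at each vertex with two children. The \emph{position} of the $i$-th leaf from the left is $i-\frac12$. The \emph{profile} is the function $f:[0,k]\to[0,\infty)$ defined as follows: $f(i-\frac12)$ is the depth of the $i$-th leaf, $f(i)$ is the depth of the last common ancestor of leaves $i$ and $i+1$, $f(0)=f(k)=0$, and $f$ is linear in between. We put $f=0$ elsewhere. The profile determines the plane tree.

The most important case is the complete graph $K_n$. Read backwards, its destruction is the Erd\H{o}s--R\'enyi process. Hence $\Cut^\circ(K_n)$ records which components merge with which. It is the dendrogram produced by Kruskal's algorithm, or by single-linkage clustering, from independent identically distributed continuous weights. Scaling limits are known for the sizes of the components near the phase transition (Aldous~\cite{Ald97}), for their graph distances (Addario-Berry, Broutin and Goldschmidt~\cite{ABG1}), and for the minimum spanning tree~\cite{ABGM,BrM23}. Here we determine the scaling limit of their genealogy.

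\subsection{Notation}
We write $\claw$ for convergence in distribution, $|F|$ for the number of nodes of a graph $F$, and $\hgt$ for the height of a rooted tree. The letters $c,C$ denote positive constants that may change from line to line. For a continuous function $f$ and $x_1\le\dots\le x_\ell$ we put
\[
\len(f;x_1,\dots,x_\ell)=\sum_{i=1}^\ell f(x_i)-\sum_{i=1}^{\ell-1}\min_{[x_i,x_{i+1}]}f,
\qquad \Phi_\ell(f)=\sup_{x_1\le\dots\le x_\ell}\len(f;x_1,\dots,x_\ell).
\]
For a profile, $\len$ is the length of the subtree spanned by the root and the given points. So if the $\ell$ nodes of $A$ have positions $x_1<\dots<x_\ell$, then
\begin{equation}\label{eq:len}
X(G,A)=\len(f;x_1,\dots,x_\ell)-\ell+1,\qquad H_\ell(G)=\Phi_\ell(f)-\ell+1 .
\end{equation}
Both functionals are Lipschitz in $f$ for the supremum norm. For $h<f(u)$, let $m_f(u,h)$ be the length of the component of $\{f>h\}$ that contains $u$.

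Throughout, $\exc$ is a standard Brownian excursion on $[0,1]$, $\mathcal A=\int_0^1\exc$ is its area, $W$ is a two-sided standard Brownian motion, and
\[
Z(u)=2W(u)-u^2,\qquad u\in\R .
\]
We give the edges of $K_n$ independent standard exponential weights and let $G_n(t)$ be the graph formed by the edges of weight at most $t$. This is the random graph $G(n,1-e^{-t})$. We cut its components in decreasing order of weight. Finally,
\[
\kappa=n^{2/3},\qquad t_\lambda=n^{-1}+\lambda n^{-4/3}.
\]

\subsection{Auxiliary results about random trees and graphs}
We use the following known facts.

\smallskip\noindent
\textbf{(A1)} Let $T_k$ be a uniform labelled tree with $k$ nodes. Give $\Cut(T_k)$ edge lengths $k^{-1/2}$ and the uniform measure on its leaves. Then it converges, in the rooted Gromov--Hausdorff--Prokhorov topology, to the Brownian tree coded by $2\exc$. This is~\cite[Theorem~5]{HM}, whose hypothesis is verified in~\cite[proof of Lemma~1]{BerF}. The subtree of the Brownian tree spanned by the root and finitely many uniform points is binary. Given its unordered shape and its edge lengths, its plane structure is uniform~\cite{Ald93}.

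\smallskip\noindent
\textbf{(A2)} The ranked component sizes of $G_n(t_\lambda)$, divided by $\kappa$, converge in the sense of finite-dimensional distributions in $\lambda$ to the \emph{standard multiplicative coalescent} $\mathbf M(\lambda)=(M_1(\lambda),M_2(\lambda),\dots)$, which is continuous in probability. For fixed $\lambda$, $\mathbf M(\lambda)$ is distributed as the ranked lengths of the excursions of $W(x)+\lambda x-x^2/2$, $x\ge0$, above its running minimum~\cite{Ald97}. Given these lengths, an excursion of length $x$ is distributed as $\sqrt x\,\exc(\cdot/x)$ under the law of $\exc$ biased by $\exp(x^{3/2}\mathcal A)$, see~\cite[Section~2.1]{ABG2}.

\smallskip\noindent
\textbf{(A3)} The number $c(k,s)$ of connected labelled graphs with $k$ nodes and surplus $s$ is at most $\gamma_sk^{k-2+3s/2}$, where $\gamma_0,\gamma_1$ are constants and $\gamma_s=C(s-1)^{-(s-1)/2}$ for $s\ge2$; see~\cite[Chapter~5]{Bol}. In particular $\sum_s\gamma_s\theta^s<\infty$ for all $\theta>0$.

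\smallskip\noindent
\textbf{(A4)} For fixed $\tau>1$, the largest component of $G_n(\tau/n)$ has $(\rho(\tau)+o_P(1))n$ nodes, where $\rho=\rho(\tau)\in(0,1)$ solves $1-\rho=e^{-\tau\rho}$; see~\cite[Chapter~6]{Bol}.

\subsection{Plan of the paper}
Section~\ref{sec:res} states the results. In Section~\ref{sec:pre} we show that the cut-tree of a random connected graph is, up to vertices with one child, the cut-tree of a Cayley tree under an explicit change of measure. Section~\ref{sec:sparse} identifies the limit of the density as a function of the area under the profile. Section~\ref{sec:hard} controls the whole supercritical phase and proves the main theorem. Section~\ref{sec:coal} recovers the multiplicative coalescent from the limit, and Section~\ref{sec:rand} treats randomly selected nodes of $K_n$.

\section{Results}\label{sec:res}

In all statements $\ell\ge1$ is fixed. We begin with sparse graphs. Theorems~\ref{thm:main} and~\ref{thm:coal} are the main results.

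\begin{theorem}\label{thm:sparse}
Fix $s\ge0$. Let $G_{k,s}$ be a uniform connected labelled graph with $k$ nodes and surplus $s$, and let $f_k$ be the profile of its cut-tree. Let $\exc_s$ have the law of $\exc$ biased by $\mathcal A^s$. Then, as $k\to\infty$,
\[
\big(k^{-1/2}f_k(kx)\big)_{0\le x\le1}\claw2\exc_s\qquad\text{in }C[0,1].
\]
Moreover, with convergence of all moments,
\[
\frac{Y_\ell(G_{k,s})}{\sqrt k}\claw\len(2\exc_s;U_{(1)},\dots,U_{(\ell)}),\qquad
\frac{H_\ell(G_{k,s})}{\sqrt k}\claw\Phi_\ell(2\exc_s),
\]
where $U_{(1)}<\dots<U_{(\ell)}$ are the order statistics of $\ell$ uniform variables on $[0,1]$, independent of each other and of $\exc_s$.
\end{theorem}

\begin{remark}
In particular $\E Y_1(G_{k,s})\sim2\sqrt k\,\E(\mathcal A^{s+1})/\E(\mathcal A^s)$. The tree coded by $2\exc_s$ is also the limit of the depth-first spanning tree of $G_{k,s}$ found in~\cite{ABG1}. For $s=0$ this coincidence is the known fact that the cut-tree of the Brownian tree is a Brownian tree~\cite{BerF,BM}.
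\end{remark}

\begin{theorem}\label{thm:main}
Let $p=p(n)\in(0,1]$ satisfy $n^{1/3}(np-1)\to\infty$, and let $\Gamma_n$ be the largest component of $G(n,p)$; for $p=1$ this is $K_n$. Let $f_n$ be the profile of $\Cut(\Gamma_n)$ and put $c_n=|\Gamma_n|/2$. Then, as $n\to\infty$, uniformly on compact sets,
\begin{equation}\label{eq:main}
\Big(\frac{f_n(c_n+un^{2/3})-f_n(c_n)}{n^{1/3}}\Big)_{u\in\R}\claw\big(2W(u)-u^2\big)_{u\in\R}.
\end{equation}
Jointly with this, the position $P_n$ of a deepest leaf and the largest number of cuts needed by $\ell$ nodes satisfy
\[
\frac{P_n-c_n}{n^{2/3}}\claw\argmax Z,\qquad
\frac{H_\ell(\Gamma_n)-f_n(c_n)}{n^{1/3}}\claw\Phi_\ell(Z)<\infty ,
\]
also jointly for finitely many $\ell$. The same statements hold for $\Cut^\circ(\Gamma_n)$ and $H_\ell^\circ(\Gamma_n)$.
\end{theorem}

\begin{remark}
By Brownian scaling, $2^{-2/3}\argmax Z$ has Chernoff's distribution, the law of the location of the maximum of $W(u)-u^2$; its density is known in terms of Airy functions~\cite{Gro}. The theorem also gives $n^{-1/3}(H_\ell-H_1)\claw\Phi_\ell(Z)-\max Z$. Thus in the worst case $\ell-1$ additional nodes cost only order $n^{1/3}$ additional cuts, with a limit law that does not depend on $p$.
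\end{remark}

The profile counts mergers and does not refer to the times at which they happen. In the limit, however, these times can be recovered from it.

\begin{theorem}\label{thm:coal}
Almost surely, the limit
\[
\Lambda(u,v)=\lim_{g\to\infty}\bigg(\sqrt g-\int_{-g}^{\min_{[u,v]}Z}\frac{dh}{m_Z(u,h)}\bigg)
\]
exists for all $u<v$. For each $\mu\in\R$, identifying $u<v$ whenever $\Lambda(u,v)\le\mu$ partitions $\R$ into intervals and points. The ranked lengths of these intervals, as a process in $\mu$, have the finite-dimensional distributions of the standard multiplicative coalescent.
\end{theorem}

\begin{remark}
This is the multiplicative counterpart of Bertoin's time change~\cite{BerS} between the level sets of a Brownian excursion and the standard additive coalescent. The constructions of the multiplicative coalescent in~\cite{Arm,BrM16,MR} are different: they use a one-sided path whose drift varies with $\mu$.
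\end{remark}

On the scale $n$, the complete graph behaves as recursive trees do in~\cite{KP}, and a beta variable appears again.

\begin{theorem}\label{thm:rand}
Let $\psi(x)=\int_x^1\big(1+\frac{1-r}{r}\log(1-r)\big)\,dr$, and let $\beta(1,\ell)$ be a beta variable with density $\ell(1-x)^{\ell-1}$. Then
\[
\frac{Y^\circ_\ell(K_n)}{n}\claw\psi\big(\beta(1,\ell)\big),\qquad
\frac{H^\circ_\ell(K_n)}{n}\claw\psi(0)=2-\frac{\pi^2}{6}.
\]
\end{theorem}

\section{Preliminaries}\label{sec:pre}

\subsection{Splitting probabilities and the profile for Cayley trees}
Delete a uniform edge of $T_k$ and list the two pieces in random order. Given their node sets, they are independent uniform trees, and their sizes are $a$ and $b=k-a$ with probability
\[
q_{k,a}=\binom ka\frac{a^{a-1}b^{b-1}}{2(k-1)k^{k-2}} .
\]
Indeed, a tree with a marked oriented edge is the same as an ordered pair of rooted trees. We first derive a tail bound of the kind used in~\cite{HM}.

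\begin{lemma}\label{lem:height}
For every integer $r\ge2$ there is $K$ such that $\P\{\hgt\Cut(T_k)>h\}\le(K^2k/h^2)^r$ for all $k\ge1$ and $h>0$.
\end{lemma}

\begin{proof}
By Stirling's formula, $q_{k,a}\ge ck^{-3/2}$ for $k/3\le a\le2k/3$. Hence the random sizes $a,b$ satisfy $\E(a^r+b^r)\le k^r\,\E(1-2ab/k^2)\le k^r(1-c/\sqrt k)$. Take $K=\max(2,2r/c)$ and use induction on $k$. The claim is trivial if $k=1$ or $h\le K\sqrt k$. Otherwise $(1-1/h)^{2r}\ge1-2r/h\ge1-c/\sqrt k$, and so
\[
\P\{\hgt\Cut(T_k)>h\}\le\frac{K^{2r}\,\E(a^r+b^r)}{(h-1)^{2r}}\le\frac{K^{2r}k^r}{h^{2r}}.\qedhere
\]
\end{proof}

Let $f$ be the profile of $\Cut(T_k)$ and put $\varphi_k(x)=k^{-1/2}f(kx)$. The next lemma turns (A1) into a functional statement, by the method of~\cite{Ald93}.

\begin{lemma}\label{lem:profile}
We have $\varphi_k\claw2\exc$ in $C[0,1]$.
\end{lemma}

\begin{proof}
Sample $r$ independent uniform leaves. Let $x_1\le\dots\le x_r$ be their positions divided by $k$, and put $x_0=0$, $x_{r+1}=1$. The vector
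\[
V_r(\varphi_k)=\big(\varphi_k(x_j),\ \min\nolimits_{[x_j,x_{j+1}]}\varphi_k\big)_{0\le j\le r}
\]
describes the rescaled plane subtree spanned by the root and these leaves. By (A1) this subtree converges as an unordered tree. Its plane structure is given by fair coins both before and after the limit. Therefore $V_r(\varphi_k)\claw V_r(2\exc)$, the latter being formed with uniform order statistics. Again by (A1), the largest rescaled distance $\Delta_r$ of a point of the tree from the spanned subtree converges to the same quantity for the Brownian tree. That quantity tends to $0$ as $r\to\infty$.

The ancestral line of a point in $[x_j,x_{j+1}]$ leaves the spanned subtree at an ancestor of $x_j$ or of $x_{j+1}$. So the oscillation of $\varphi_k$ on this interval is at most
\[
\max\{\varphi_k(x_j),\varphi_k(x_{j+1})\}-\min\nolimits_{[x_j,x_{j+1}]}\varphi_k+\Delta_r .
\]
The maximum of this over $j$ tends to $0$ in probability as $k\to\infty$ and then $r\to\infty$. For fixed $r$, the smallest gap $x_{j+1}-x_j$ has a positive limit in distribution. Hence $(\varphi_k)$ is tight. Every subsequential limit $\varphi$ has the property that $V_r(\varphi)$ is distributed as $V_r(2\exc)$ for all $r$. The polygon through the points $(j/(r+1),\varphi(x_j))$ converges uniformly to $\varphi$ as $r\to\infty$, so $\varphi$ is distributed as $2\exc$.
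\end{proof}

\subsection{A change of measure}
Under the law $\P_k$, let $T$ be a uniform labelled tree with $k$ nodes whose edges carry independent uniform clocks $y_e\in(0,1)$. Edges are deleted in increasing order of their clocks. Nodes $u\neq v$ are separated at the time $\sigma_{uv}$, the smallest clock on the path between them. Put
\[
S=\sum_{u<v}\sigma_{uv}.
\]
Now let $G$ be any connected graph with distinct clocks on its edges. The edges whose deletion splits a component form a spanning tree $T$, and $\Cut^\circ(G)=\Cut(T)$. A spanning tree is this tree if and only if each other edge $uv$ of $G$ has a clock smaller than $\sigma_{uv}$. The profiles of $\Cut(G)$ and $\Cut(T)$ differ by at most the surplus of $G$.

\begin{lemma}\label{lem:tilt}
\textup{(a)} For $G_{k,s}$ with independent uniform clocks, the pair $(T,(y_e)_{e\in T})$ has a density with respect to $\P_k$ proportional to $D_s=\sum_Q\prod_{uv\in Q}\sigma_{uv}$. Here $Q$ runs over the sets of $s$ pairs that are not edges of $T$.

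\textup{(b)} Give an edge of $G_k(t)$ with weight $w$ the clock $1-w/t$. The probability that $G_k(t)$ is connected is
\begin{equation}\label{eq:pi}
\pi_k(t)=k^{k-2}t^{k-1}e^{-t\binom k2}\,\E_k\,e^{tS}.
\end{equation}
Given connectivity, $(T,(y_e)_{e\in T})$ has density $e^{tS}/\E_ke^{tS}$ with respect to $\P_k$. Given also this pair, the other edges $uv$ are present independently with probabilities $1-e^{-t\sigma_{uv}}$.
\end{lemma}

\begin{proof}
For (a), fix $T$ and its clocks, and let $Q$ be the set of the other edges. Integrating each of their clocks over $(0,\sigma_{uv})$ and summing over $Q$ gives $D_s$.

For (b), an edge $uv$ of $T$ contributes the factor $te^{-t(1-\sigma_{uv})}\,dy_{uv}$. Every other pair $uv$ must have weight greater than $t(1-\sigma_{uv})$, which has probability $e^{-t(1-\sigma_{uv})}$. The product of all factors is $t^{k-1}\exp(-t\binom k2+tS)\prod dy_e$, and there are $k^{k-2}$ trees. The last claim follows from the lack of memory of the weights.
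\end{proof}

Formula~\eqref{eq:pi} is in the spirit of Spencer's enumeration of connected graphs~\cite{Spe} and of the area bias in~\cite{ABG1,Ald97}. There the spanning tree comes from a graph search, whereas here it comes from the order of the cuts.

\begin{lemma}\label{lem:ui}
Fix $\theta>0$. Then $\sup_k\E_k\exp(\theta k^{-3/2}S)<\infty$. If $tk^{3/2}\le\theta$, then, given that $G_k(t)$ is connected, its surplus $s$ satisfies $\E e^{s}\le C_\theta$, and
\begin{equation}\label{eq:tail}
\P\{\hgt\Cut(G_k(t))>h\mid G_k(t)\text{ connected}\}\le C_\theta\,k^2/h^4\qquad(h>0).
\end{equation}
\end{lemma}

\begin{proof}
We also have $\pi_k(t)=e^{-t\binom k2}\sum_sc(k,s)(e^t-1)^{k-1+s}$. Compare this with~\eqref{eq:pi} and use (A3) and $e^t-1\le te^t$. For $tk^{3/2}\le\theta$ we get $\E_ke^{tS}\le e^\theta\sum_s\gamma_s(\theta e^\theta)^s$, which proves the first claim.

By Lemma~\ref{lem:tilt}(b) and $\E_ke^{tS}\ge1$, the conditional mean of $e^s$ is at most $\E_k\exp(tS+(e-1)tS)\le C_\theta$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:height} with $r=4$, the conditional probability of $\hgt\Cut(T)>h/2$ is at most $C(\E_ke^{2tS})^{1/2}k^2/h^4$. Since $\hgt\Cut(G_k(t))\le\hgt\Cut(T)+s$, the bound~\eqref{eq:tail} follows.
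\end{proof}

\section{Isolating nodes in sparse connected graphs}\label{sec:sparse}

\subsection{Separation times and the area under the profile}
The density in Lemma~\ref{lem:tilt} depends on the clocks. We show that asymptotically it depends only on the shape of the cut-tree. For $0<x<x'<1$, let $\sigma(x,x')$ be the separation time of the leaves numbered $\lceil kx\rceil$ and $\lceil kx'\rceil$. For continuous $\varphi\ge0$ on $[0,1]$ vanishing at both ends, put
\[
J(\varphi;x,x')=\int_0^{\min_{[x,x']}\varphi}\frac{dh}{m_\varphi(x,h)} .
\]
This is jointly continuous in $(\varphi,x,x')$. Indeed, the integrand is at most $1/(x'-x)$, and $m_\varphi(x,h)$ is continuous in $(\varphi,x)$ unless $h$ is one of the countably many values of $\varphi$ at local minima.

\begin{prop}\label{prop:area}
Under $\P_k$, jointly for any finite set of pairs $x<x'$,
\[
\big(\varphi_k,\ k^{-3/2}S,\ \sqrt k\,\sigma(x,x')\big)\claw\big(2\exc,\ \mathcal A,\ J(2\exc;x,x')\big).
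\]
\end{prop}

\begin{proof}
Pass to the standard exponential clocks $-\log(1-y_e)$, and let $\sigma'_{uv}$ and $S'$ be the corresponding quantities. Then $\sigma_{uv}=1-e^{-\sigma'_{uv}}$. A piece $F$ has $|F|-1$ edges, and its lifetime is independent of which edge rings first. So, given the plane cut-tree,
\[
\sigma'_{uv}=\sum_{F\ni u,v}\frac{E_F}{|F|-1},\qquad
S'=\sum_F\binom{|F|}2\frac{E_F}{|F|-1}=\frac12\sum_F|F|\,E_F ,
\]
where $F$ runs over the internal vertices and the $E_F$ are independent standard exponential variables.

Now $\sum_F|F|$ is the sum of the depths of the leaves. By Lemma~\ref{lem:profile} it equals $k^{3/2}(\int\varphi_k+o_P(1))$. The conditional variance of $S'$ is at most $k\sum_F|F|=\Gro_P(k^{5/2})$. Hence $k^{-3/2}S'=\frac12\int\varphi_k+o_P(1)$.

To return to $S$, let $d(u,v)$ be the distance in $T$. A given path with $j$ edges lies in $T$ with probability $(j+1)k^{-j}$, so $\P_k\{d(u,v)=j\}\le(j+1)/k$. Given $T$, the variable $\sigma'_{uv}$ is exponential with rate $d(u,v)$. Therefore
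\[
0\le\E_k(S'-S)\le\frac12\sum_{u<v}\E_k(\sigma'_{uv})^2=\sum_{u<v}\E_k\,d(u,v)^{-2}=\Gro(k\log k),
\]
which is negligible.

Finally, consider the two leaves given by $x<x'$. They have $\Gro_P(\sqrt k)$ common ancestors $F$, each with $|F|\ge k(x'-x)$. If such an $F$ has depth $j\ge1$ and $j-1<h<j$, then the component of $\{f>h\}$ containing the two leaves has length within $1$ of $|F|$. So the conditional mean of their separation time $\sigma'$ is $k^{-1/2}(J(\varphi_k;x,x')+o_P(1))$, and its conditional variance is $\Gro_P(k^{-3/2})$. In particular $\sigma'\to0$, so that $\sigma/\sigma'\to1$. Lemma~\ref{lem:profile} and the continuity of $J$ finish the proof.
\end{proof}

\subsection{Limit laws}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Expand $S^s$. The terms that do not occur in $s!\,D_s$ contain an edge of $T$ or a repeated pair. Since $\sigma_{uv}\le1$, we get $0\le S^s-s!\,D_s\le(sk+s^2)S^{s-1}$ for $s\ge1$. By Proposition~\ref{prop:area}, under $\P_k$,
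\[
(\varphi_k,\ s!\,k^{-3s/2}D_s)\claw(2\exc,\mathcal A^s).
\]
By Lemma~\ref{lem:ui} the second coordinate is bounded in $L^2$. Lemma~\ref{lem:tilt}(a) now gives the convergence of the profile of $\Cut^\circ(G_{k,s})$, and hence of $f_k$. The limit laws for $Y_\ell$ and $H_\ell$ follow from~\eqref{eq:len}. Both variables are at most $\ell(\hgt\Cut(T)+s)$. By Lemma~\ref{lem:height} and the Cauchy--Schwarz inequality, all moments of this bound divided by $\sqrt k$ stay bounded, so all moments converge.
\end{proof}

We next treat the largest component $L=L(n,\lambda)$ of $G_n(t_\lambda)$. Ties are broken by a rule that depends only on the node sets. Let $f_L$ be the profile of $\Cut(L)$. For $0<x<x'<1$, let $t_\mu$ with $\mu=\mu_n(x,x')$ be the time at which the leaves numbered $\lceil x|L|\rceil$ and $\lceil x'|L|\rceil$ become connected.

Consider the excursions of $Z|_{[-\lambda,\infty)}$ above its running minimum. Let $I_\lambda=(g_\lambda,d_\lambda)$ be the longest excursion interval and $h_\lambda=Z(g_\lambda)$ its level. Put $u_x=g_\lambda+x|I_\lambda|$, and for $u<v$ in $I_\lambda$ put
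\[
\Lambda_\lambda(u,v)=\lambda-\int_{h_\lambda}^{\min_{[u,v]}Z}\frac{dh}{m_Z(u,h)} .
\]

\begin{prop}\label{prop:crit}
For fixed $\lambda$, jointly, with the second limit in $C[0,1]$ and the third for any finite set of pairs,
\[
\frac{|L|}{\kappa}\claw|I_\lambda|,\qquad
\frac{f_L(x|L|)}{n^{1/3}}\claw Z(u_x)-h_\lambda,\qquad
\mu_n(x,x')\claw\Lambda_\lambda(u_x,u_{x'}).
\]
The same holds with $\Cut^\circ(L)$ in place of $\Cut(L)$.
\end{prop}

\begin{proof}
Given its node set, of size $k$, the weighted graph $L$ is distributed as $G_k(t_\lambda)$ conditioned to be connected. Suppose that $k/\kappa\to z>0$, so that $t_\lambda k^{3/2}\to z^{3/2}$. By Lemmas~\ref{lem:tilt}(b) and~\ref{lem:ui}, the convergence of Proposition~\ref{prop:area} then holds with the law of $\exc$ biased by $\exp(z^{3/2}\mathcal A)$, and the surplus is tight. Hence the rescaled profile tends to $2\sqrt z\,\exc$, and
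\[
\mu_n(x,x')=\lambda-n^{4/3}t_\lambda\,\sigma(x,x')\claw\lambda-z^{-1/2}J(2\exc;x,x').
\]
By (A2), $|L|/\kappa\claw M_1(\lambda)$. Mixing over $z$, we obtain twice the longest excursion in (A2). Now
\[
Z(x-\lambda)-Z(-\lambda)=2\big(W(x-\lambda)-W(-\lambda)+\lambda x-x^2/2\big),\qquad x\ge0,
\]
so this is the excursion of $Z$ on $I_\lambda$. Multiplying heights by $\sqrt z$ and lengths by $z$ multiplies $\int dh/m$ by $z^{-1/2}$, which identifies the third limit.
\end{proof}

\section{Isolating the hardest nodes}\label{sec:hard}

We now let $\lambda\to\infty$. On the Brownian side the interval $I_\lambda$ exhausts $\R$. On the discrete side we must show that nothing which happens after time $t_\lambda$ affects the deepest part of the cut-tree.

\subsection{The level sets of \boldmath$Z$}

\begin{lemma}\label{lem:Z}
Almost surely, $m_Z(0,h)=2\sqrt{|h|}+\Gro(|h|^{-1/6})$ as $h\to-\infty$. Almost surely, as $\lambda\to\infty$, the interval $I_\lambda$ is eventually the component of $\{Z>h_\lambda\}$ containing $0$, and
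\[
g_\lambda=-\lambda+o(1),\qquad d_\lambda=\lambda+o(1),\qquad\sqrt{|h_\lambda|}=\lambda+o(1).
\]
Moreover, $M_1(\lambda)\to\infty$ and $M_2(\lambda)\to0$ in probability.
\end{lemma}

\begin{proof}
Almost surely $Z(u)=-u^2+\Gro(1+|u|^{2/3})$. So, as $h\to-\infty$, every solution of $Z(u)=h$ satisfies $|u|=\sqrt{|h|}+\Gro(|h|^{-1/6})$. This gives the first claim.

The excursion containing $0$ has level $h=\min_{[-\lambda,0]}Z=-\lambda^2+\Gro(\lambda^{2/3})$, and its interval is the component of $\{Z>h\}$ containing $0$. Its endpoints are therefore $\mp\lambda+o(1)$. The earlier excursions have total length $o(1)$. Both endpoints of a later excursion are positive solutions of $Z(u)=h'$ for some $h'\le h$, so its length is $\Gro(|h|^{-1/6})$, uniformly. Hence the excursion containing $0$ is the longest one, and all claims follow, using (A2) for the last.
\end{proof}

\subsection{The components absorbed by the giant}
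Call a component \emph{large} if it has more than $\kappa$ nodes, and \emph{small} otherwise. Let $\Good=\Good(n,\lambda)$ be the event that $G_n(t_\lambda)$ has exactly one large component, and that no two small components merge into a large one after time $t_\lambda$. On $\Good$ there is exactly one large component $L_t$ at every time $t\ge t_\lambda$. We call the small components that it absorbs after $t_\lambda$ the \emph{bushes}, each taken with the edges it has just before its absorption. Let $\mathfrak h$ be the largest height of the cut-tree of a bush. The proof of the first claim below is a version of the classical gap argument for the giant component, see~\cite[Chapter~6]{Bol}.

\begin{prop}\label{prop:bush}
We have $\lim_{\lambda\to\infty}\liminf_{n\to\infty}\P(\Good)=1$. For $\lambda\ge8$ and $\delta>0$,
\[
\limsup_{n\to\infty}\ \kappa^{-2}\,\E\Big(\mathbf 1_\Good\sum_{B\text{ bush}}|B|^2\Big)\le\frac C\lambda,\qquad
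\limsup_{n\to\infty}\ \P\big(\Good\cap\{\mathfrak h>\delta n^{1/3}\}\big)\le\frac{C}{\delta^4\lambda}.
\]
\end{prop}

\begin{proof}
Write $t=\tau/n$ and $\tau=1+\eps$, with $\eps\ge\eps_0=\lambda n^{-1/3}$ and $\lambda\ge8$. Let $N_a$ be the expected number of components of $G_n(t)$ of size $a$. Let $N_{a,b}$ be the expected number of ordered pairs of distinct components of sizes $a,b$. We claim that, for large $n$ and $a,b\le\kappa$,
\begin{equation}\label{eq:N}
N_a\le Cna^{-5/2}\omega^a,\qquad N_{a,b}\le Cn^2(ab)^{-5/2}\omega^{a+b},\qquad
\text{where }\ \omega=e^{-\eps\min(\eps,1)/8}.
\end{equation}
We prove the second bound; the first is obtained by leaving out the second component. With $k=a+b$,
\[
N_{a,b}=\frac{n(n-1)\cdots(n-k+1)}{a!\,b!}\,\pi_a(t)\pi_b(t)\,e^{-t(k(n-k)+ab)} .
\]
If $\eps\le1$, then $ta^{3/2}\le2$, so $\pi_a(t)\le Ca^{a-2}t^{a-1}e^{-t\binom a2}$ by~\eqref{eq:pi} and Lemma~\ref{lem:ui}, and likewise for $b$. The falling factorial is at most $n^ke^{-\binom k2/n}$. Stirling's formula gives
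\[
N_{a,b}\le Cn^2(ab)^{-5/2}\exp\Big(-k\big(\eps-\log(1+\eps)\big)+\frac{\eps k^2}{2n}\Big).
\]
Here $\eps-\log(1+\eps)\ge\eps^2/4$ and $k/(2n)\le n^{-1/3}\le\eps/8$, which gives~\eqref{eq:N}. If $\eps\ge1$, we use the union bound $\pi_a(t)\le a^{a-2}t^{a-1}$ and $k\le n/100$. This yields $N_{a,b}\le Cn^2(ab)^{-5/2}(\tau e^{1-0.99\tau})^k$, and $\tau e^{1-0.99\tau}\le e^{-\tau/8}$ for $\tau\ge2$. So~\eqref{eq:N} holds in this case too.

\smallskip
\emph{No new large component.} Two components of sizes $a,b$ merge at rate $ab$, and $dt=d\eps/n$. So the expected number of mergers after $t_\lambda$ that turn two small components into a large one is at most
\[
Cn\sum_{a,b\le\kappa<a+b}(ab)^{-3/2}\int_{\eps_0}^\infty\omega^\kappa\,d\eps .
\]
In the sum we may assume $a\ge b$. Then $a>\kappa/2$, and there are at most $b$ values of $a$ for each $b$. Hence the sum is $\Gro(\kappa^{-3/2}\sum_{b\le\kappa}b^{-1/2})=\Gro(1/\kappa)$. The integral is at most $Cn^{-1/3}e^{-\lambda^2/8}+Ce^{-\kappa/8}$. So the expected number is at most $Ce^{-\lambda^2/8}+o(1)$. Together with (A2) and the last statement of Lemma~\ref{lem:Z}, this proves the first claim.

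\smallskip
\emph{Sizes of bushes.} Suppose that a given set of $a\le\kappa$ nodes is a component at time $t$. The graph on the other nodes is then an independent copy of $G_{n-a}(t)$. In it, the size of the component of a node is dominated by the total progeny of a Poisson$(\tau)$ branching process. That progeny is infinite with probability at most $2\eps$, and equals $j$ with probability $e^{-\tau j}(\tau j)^{j-1}/j!\le j^{-3/2}$. So the expected number of nodes in large components is at most $Cn(\eps+\kappa^{-1/2})\le Cn\eps$. The expected number of mergers, during $d\eps$, of a component of size $a$ with a large one is therefore at most
\begin{equation}\label{eq:rate}
N_a\cdot a\cdot Cn\eps\,\frac{d\eps}{n}\le Cn\,a^{-3/2}\,\eps\,\omega^a\,d\eps .
\end{equation}
The sum $\sum_aa^{1/2}\omega^a$ is at most $C\eps^{-3}$ for $\eps\le1$, and at most $Ce^{-\eps/8}$ for $\eps\ge1$. Multiplying~\eqref{eq:rate} by $a^2$, summing over $a$ and integrating over $\eps\ge\eps_0$ gives at most $Cn/\eps_0=C\kappa^2/\lambda$. This is the second claim.

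\smallskip
\emph{Heights of bushes.} Put $h=\delta n^{1/3}$. Given that a set is a component, the weights inside it are independent of the other weights and are conditioned only on connectivity. For $\eps\le1$, by~\eqref{eq:tail}, requiring a cut-tree of height greater than $h$ therefore multiplies the bound~\eqref{eq:rate} by at most $Ca^2/h^4$. By the previous computation, the total contribution is at most $C\kappa^2/(\lambda h^4)=C/(\delta^4\lambda)$. For $\eps\ge1$ we note that the height is at most the number of edges, which is less than $a^2$. So only $a>\sqrt h$ contributes, and by~\eqref{eq:rate} the contribution is $\Gro(ne^{-\sqrt h/8})=o(1)$.
\end{proof}

\subsection{Establishing the weak limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The following argument applies to both $\Cut$ and $\Cut^\circ$. Realize $G(n,p)$ as $G_n(t^*)$ with $t^*=-\log(1-p)\le\infty$. For fixed $\lambda$ and large $n$ we have $t^*>t_\lambda$.

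For a profile $f$ with $k$ leaves and a deepest leaf at position $P$, consider the triple
\[
\mathcal V(f)=\bigg(\Big(\frac{f(\frac k2+u\kappa)-f(\frac k2)}{n^{1/3}}\Big)_{u\in\R},\quad
\frac{P-\frac k2}{\kappa},\quad\Big(\frac{\Phi_j(f)-f(\frac k2)}{n^{1/3}}\Big)_{j\le\ell}\bigg).
\]
By~\eqref{eq:len}, we must show that $\mathcal V(f_n)\claw\mathcal V:=(Z,\argmax Z,(\Phi_j(Z))_{j\le\ell})$. For the moment we allow the value $+\infty$ in the last coordinate.

The local maxima of $Z$ almost surely have distinct values. So by Proposition~\ref{prop:crit}, for fixed $\lambda$, $\mathcal V(f_L)$ converges to the analogous triple $\mathcal V_\lambda$ formed from the excursion of $Z$ on $I_\lambda$, centred at the midpoint of $I_\lambda$. By Lemma~\ref{lem:Z} this midpoint tends to $0$, and $I_\lambda$ eventually contains any given compact set. Hence $\mathcal V_\lambda\to\mathcal V$ almost surely as $\lambda\to\infty$. By~\cite[Theorem~3.2]{Bil}, it remains to show that the distance between $\mathcal V(f_n)$ and $\mathcal V(f_L)$ tends to $0$ in probability as $n\to\infty$ and then $\lambda\to\infty$. All limits in the rest of the proof are taken in this order, and we may work on $\Good$.

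On $\Good$ we have $\Gamma_n=L_{t^*}$. Its cut-tree consists of three parts: a path from the root to the vertex $L$, of some length $D$; the tree $\Cut(L)$ at the end of this path; and the cut-trees of the bushes absorbed by time $t^*$. Each bush is attached to the path on the left or on the right, according to its own coin. So the leaves of $L$ occupy an interval of length $|L|$ with midpoint $c_n+\xi$, where $\xi=\frac12\sum_B\pm|B|$, with signs that are independent and fair given the weights. By Proposition~\ref{prop:bush},
\[
\xi/\kappa\to0\qquad\text{and}\qquad\mathfrak h/n^{1/3}\to0\qquad\text{in probability.}
\]
On the other hand, $|L|/\kappa\to\infty$ and $n^{-1/3}\max f_L\to\infty$ in probability, by Proposition~\ref{prop:crit} and Lemma~\ref{lem:Z}.

We compare the three coordinates. First,
\[
f_n(c_n+\xi+x)=D+f_L(|L|/2+x)\qquad\text{for }|x|\le(|L|-1)/2 .
\]
The first coordinate of $\mathcal V(f_L)$ converges in the iterated limit, so it is asymptotically equicontinuous on compact sets. The shift by $\xi/\kappa$ is therefore negligible. This settles the first coordinate, and it also shows that $f_n(c_n)-D-f_L(|L|/2)$ is negligible on the scale $n^{1/3}$.

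Second, a leaf outside $L$ has depth at most $D+\mathfrak h$. With probability tending to one, all deepest leaves thus lie in $L$, and the second coordinates differ by $\xi/\kappa$.

Third, the subtree spanned by the root and $j$ leaves is covered by the path, by a subtree of $\Cut(L)$ with at most $j$ leaves, and by at most $j$ paths of length at most $\mathfrak h+1$. Hence
\[
D+\Phi_j(f_L)\le\Phi_j(f_n)\le D+\Phi_j(f_L)+j(\mathfrak h+1).
\]
This settles the third coordinate. It also shows that the third coordinate of $\mathcal V(f_n)$ is tight in $\R^\ell$, because that of $\mathcal V(f_L)$ is tight for each fixed $\lambda$. Therefore $\Phi_\ell(Z)<\infty$ almost surely.
\end{proof}

\section{Recovering the multiplicative coalescent}\label{sec:coal}

\begin{proof}[Proof of Theorem~\ref{thm:coal}]
For all sufficiently negative $h$ we have $m_Z(u,h)=m_Z(0,h)$, and by Lemma~\ref{lem:Z}
\[
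\frac1{m_Z(0,h)}=\frac1{2\sqrt{|h|}}+\Gro(|h|^{-7/6}).
\]
The error term is integrable, so the limit $\Lambda(u,v)$ exists. By the same estimate and Lemma~\ref{lem:Z}, for large $\lambda$ and all $u<v$ in $I_\lambda$,
\begin{equation}\label{eq:eta}
\Lambda(u,v)-\Lambda_\lambda(u,v)=\lim_{g\to\infty}\Big(\sqrt g-\int_{-g}^{h_\lambda}\frac{dh}{m_Z(0,h)}\Big)-\lambda=\sqrt{|h_\lambda|}-\lambda+o(1)\to0 .
\end{equation}
Note that this difference does not depend on $u,v$. For $u<v<w$ the definition gives $\Lambda(u,w)=\max\{\Lambda(u,v),\Lambda(v,w)\}$. So the identification at time $\mu$ is an equivalence relation whose classes are intervals or points. The same is true for $\Lambda_\lambda$ on $I_\lambda$.

We compare partitions through the supremum of the total size of $j$ classes, which increases when classes merge. Denote this quantity at time $\mu$ by
\begin{itemize}
\item $s_j(\mu)$ for $\Lambda$, and $s_j^\lambda(\mu)$ for $\Lambda_\lambda$;
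\item $s_j^*(\mu)$ for the coalescent $\mathbf M$;
\item $s_j^n(\mu)$ for the components of $G_n(t_\mu)$, and $s_j^{n,\lambda}(\mu)$ for those of them that lie in $L$, with sizes divided by $\kappa$.
\end{itemize}
For $\mu<\lambda$, the difference $s_j^n(\mu)-s_j^{n,\lambda}(\mu)$ is non-negative and at most $j/\kappa$ times the size of the second largest component of $G_n(t_\lambda)$. By Lemma~\ref{lem:Z}, it tends to $0$ in probability as $n\to\infty$ and then $\lambda\to\infty$.

Fix $\lambda$. By Skorokhod's representation we may assume that the first and third limits in Proposition~\ref{prop:crit} hold almost surely, for all rational $x<x'$. The components of $G_n(t_\mu)$ inside $L$ are intervals of leaves. For $\delta>0$ and $\mu+\delta<\lambda$ we claim that
\begin{equation}\label{eq:sand}
s_j^\lambda(\mu-\delta)\le\liminf_ns_j^{n,\lambda}(\mu)\le\limsup_ns_j^{n,\lambda}(\mu)\le s_j^\lambda(\mu+\delta).
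\end{equation}
For the first inequality, take $j$ classes of $\Lambda_\lambda$ at time $\mu-\delta$, and rational points close to the two ends of each. For large $n$, the leaves between two such points lie in one component at time $t_\mu$. For the last inequality, pass to a subsequence along which the intervals of the $j$ largest components converge. Any two rational points inside one limit interval have $\Lambda_\lambda\le\mu$, so its interior lies in one class.

By~\eqref{eq:eta}, and since $I_\lambda$ exhausts $\R$, we also have almost surely
\begin{equation}\label{eq:sand2}
s_j(\mu-2\delta)\le\liminf_{\lambda\to\infty}s_j^\lambda(\mu-\delta),\qquad
\limsup_{\lambda\to\infty}s_j^\lambda(\mu+\delta)\le s_j(\mu+2\delta).
\end{equation}
Now fix pairs $(j_i,\mu_i)$, $1\le i\le r$, and a continuous function $F$ on $[0,\infty]^r$ that is non-decreasing in each variable. Put
\[
\Psi(\delta)=\E F\big((s_{j_i}(\mu_i+\delta))_i\big),\qquad\Psi^*(\delta)=\E F\big((s^*_{j_i}(\mu_i+\delta))_i\big).
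\]
By (A2), $s^n$ converges to $s^*$ in finite-dimensional distributions. So~\eqref{eq:sand}, \eqref{eq:sand2} and Fatou's lemma give $\Psi(-2\delta)\le\Psi^*(0)\le\Psi(2\delta)$. Applying this with the times $\mu_i\pm2\delta$ in place of $\mu_i$ yields
\[
\Psi^*(-2\delta)\le\Psi(0)\le\Psi^*(2\delta).
\]
Since $\mathbf M$ is continuous in probability, $\Psi(0)=\Psi^*(0)$. Such functions $F$ determine laws on $[0,\infty]^r$. Hence $s$ and $s^*$ have the same finite-dimensional distributions, and so do their increments in $j$, which are the ranked lengths.
\end{proof}

\section{Isolating randomly selected nodes}\label{sec:rand}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
It suffices to work on $\Good$, for an arbitrarily large fixed $\lambda$. Let $L_t$ be the component containing $L$ at time $t\ge t_\lambda$, and let $R(t)$ be the number of mergers in which it takes part after time $t$. For a set $A$ of $\ell$ nodes, let $t_A\ge t_\lambda$ be the first time at which $L_t$ meets $A$. By Propositions~\ref{prop:crit} and~\ref{prop:bush}, the cut-trees of $L$ and of all bushes have height $o_P(n)$. The description of the cut-tree in the proof of Theorem~\ref{thm:main} then shows that, uniformly in $A$,
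\begin{equation}\label{eq:R}
X^\circ(K_n,A)=R(t_A)+o_P(n),\qquad H_\ell^\circ(K_n)=R(t_\lambda)+o_P(n).
\end{equation}

The mergers of $L_t$ occur at rate $|L_t|(n-|L_t|)$. Fix $K>1$. On $[t_\lambda,K/n]$ the compensator of their counting process is at most $Kn$. By Doob's inequality, the counting process differs from its compensator by $\Gro_P(\sqrt n)$, uniformly on this interval. Moreover $R(K/n)\le n-|L_{K/n}|$. Use (A4) and let $K\to\infty$. This gives, uniformly in $\tau\ge nt_\lambda$,
\[
\frac{R(\tau/n)}n=\int_\tau^\infty\rho(x)(1-\rho(x))\,dx+o_P(1)=\psi(\rho(\tau))+o_P(1),
\]
where we substituted $r=\rho(x)$, that is, $x=-r^{-1}\log(1-r)$.

For a uniformly random set $A$, (A4) gives $\P\{t_A>\tau/n\}\to(1-\rho(\tau))^\ell$ for $\tau>1$, as $n\to\infty$ and then $\lambda\to\infty$. Thus $\rho(nt_A)$ converges in distribution to $\beta(1,\ell)$. Both assertions now follow from~\eqref{eq:R}, since
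\[
\psi(0)=1+\int_0^1\frac{\log(1-r)}r\,dr-\int_0^1\log(1-r)\,dr=2-\frac{\pi^2}6 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABG2} L.~Addario-Berry, N.~Broutin and C.~Goldschmidt, Critical random graphs: limiting constructions and distributional properties, \emph{Electron. J. Probab.} 15 (2010), 741--775.

\bibitem{ABG1} L.~Addario-Berry, N.~Broutin and C.~Goldschmidt, The continuum limit of critical random graphs, \emph{Probab. Theory Related Fields} 152 (2012), 367--406.

\bibitem{ABGM} L.~Addario-Berry, N.~Broutin, C.~Goldschmidt and G.~Miermont, The scaling limit of the minimum spanning tree of the complete graph, \emph{Ann. Probab.} 45 (2017), 3075--3144.

\bibitem{ABH} L.~Addario-Berry, N.~Broutin and C.~Holmgren, Cutting down trees with a Markov chainsaw, \emph{Ann. Appl. Probab.} 24 (2014), 2297--2339.

\bibitem{Ald93} D.~Aldous, The continuum random tree III, \emph{Ann. Probab.} 21 (1993), 248--289.

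\bibitem{Ald97} D.~Aldous, Brownian excursions, critical random graphs and the multiplicative coalescent, \emph{Ann. Probab.} 25 (1997), 812--854.

\bibitem{Arm} I.~Armend\'ariz, \emph{Brownian excursions and coalescing particle systems}, Ph.D. thesis, New York University, 2001.

\bibitem{BerS} J.~Bertoin, Self-similar fragmentations, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 38 (2002), 319--340.

\bibitem{BerF} J.~Bertoin, Fires on trees, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 48 (2012), 909--921.

\bibitem{BerR} J.~Bertoin, The cut-tree of large recursive trees, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 51 (2015), 478--488.

\bibitem{BM} J.~Bertoin and G.~Miermont, The cut-tree of large Galton--Watson trees and the Brownian CRT, \emph{Ann. Appl. Probab.} 23 (2013), 1469--1493.

\bibitem{Bz} G.~Berzunza, The cut-tree of large trees with small heights, arXiv:1509.01141.

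\bibitem{Bil} P.~Billingsley, \emph{Convergence of Probability Measures}, 2nd ed., Wiley, 1999.

\bibitem{Bol} B.~Bollob\'as, \emph{Random Graphs}, 2nd ed., Cambridge University Press, 2001.

\bibitem{BrM16} N.~Broutin and J.-F.~Marckert, A new encoding of coalescent processes: applications to the additive and multiplicative cases, \emph{Probab. Theory Related Fields} 166 (2016), 515--552.

\bibitem{BrM23} N.~Broutin and J.-F.~Marckert, Convex minorant trees associated with Brownian paths and the continuum limit of the minimum spanning tree, arXiv:2307.12260.

\bibitem{BW} N.~Broutin and M.~Wang, Cutting down $\mathbf p$-trees and inhomogeneous continuum random trees, \emph{Bernoulli} 23 (2017), 2380--2433.

\bibitem{Bur} F.~Burghart, A modification of the random cutting model, \emph{Combin. Probab. Comput.} 32 (2023).

\bibitem{CDHS} X.~S.~Cai, C.~Holmgren, L.~Devroye and F.~Skerman, $k$-cut on paths and some trees, \emph{Electron. J. Probab.} 24 (2019), paper no.~53.

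\bibitem{Die} D.~Dieuleveut, The vertex-cut-tree of Galton--Watson trees converging to a stable tree, \emph{Ann. Appl. Probab.} 25 (2015), 2215--2262.

\bibitem{DIMR} M.~Drmota, A.~Iksanov, M.~M\"ohle and U.~R\"osler, A limiting distribution for the number of cuts needed to isolate the root of a random recursive tree, \emph{Random Structures Algorithms} 34 (2009), 319--336.

\bibitem{Gro} P.~Groeneboom, Brownian motion with a parabolic drift and Airy functions, \emph{Probab. Theory Related Fields} 81 (1989), 79--109.

\bibitem{HM} B.~Haas and G.~Miermont, Scaling limits of Markov branching trees with applications to Galton--Watson and random unordered trees, \emph{Ann. Probab.} 40 (2012), 2589--2666.

\bibitem{Jan} S.~Janson, Random cutting and records in deterministic and random trees, \emph{Random Structures Algorithms} 29 (2006), 139--179.

\bibitem{KP} M.~Kuba and A.~Panholzer, Multiple isolation of nodes in recursive trees, arXiv:1305.2880.

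\bibitem{MR} J.~B.~Martin and B.~R\'ath, Rigid representations of the multiplicative coalescent with linear deletion, \emph{Electron. J. Probab.} 22 (2017).

\bibitem{MM70} A.~Meir and J.~W.~Moon, Cutting down random trees, \emph{J. Austral. Math. Soc.} 11 (1970), 313--324.

\bibitem{MM74} A.~Meir and J.~W.~Moon, Cutting down recursive trees, \emph{Math. Biosci.} 21 (1974), 173--181.

\bibitem{Pan} A.~Panholzer, Cutting down very simple trees, \emph{Quaest. Math.} 29 (2006), 211--227.

\bibitem{Spe} J.~Spencer, Enumerating graphs and Brownian motion, \emph{Comm. Pure Appl. Math.} 50 (1997), 291--294.

\end{thebibliography}

\end{document}
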